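\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\def\a{\alpha}
\def\l{\lambda}
\def\s{\sigma}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\om{\omega}
\def\cX{{\cal X}}
\def\cS{{\cal S}}
\def\bL{{\bf L}}
\def\bS{{\bf S}}
\def\one{{\bf 1}}
\def\E{{\bf E}}
\def\Pr{\mbox{{\bf Pr}}}
\def\whp{{\bf whp}}
\def\LD{{\rm LD}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

\begin{document}

\title{A sharp spectral threshold for large deviations of the giant component in random subgraphs of pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be $d$-regular with $n$ vertices and $d\to\infty$, let $\l$ be the largest absolute value of a non-trivial eigenvalue, and retain each edge with probability $\a/d$. Frieze, Krivelevich and Martin showed that for $\l=o(d)$ the giant component typically has the same size as in $G(n,\a/n)$. We show that much more is true, and that $\l/d$ need not tend to zero. For $\a\geq40$ and $\l/d\leq 2(1-e^{-\a/2})/\a$, the sizes of all the linear components obey exactly the large deviation principle of $G(n,\a/n)$. This bound on $\l/d$ is best possible. For the remaining values of $\a$ we find the threshold to within a factor smaller than two. The principle holds for every $\a$ if and only if each bisection of $G$ cuts at least $(1/4-o(1))dn$ edges.
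\end{abstract}

\section{Introduction}
A regular graph with small non-trivial eigenvalues has evenly spread edges, and one expects its random subgraphs to imitate those of the complete graph. In this paper we ask how small the eigenvalues must be for the imitation to extend to events of exponentially small probability.

Throughout, $G=(V,E)$ is a $d$-regular graph on $n$ vertices with adjacency matrix $A$. Its eigenvalues are $d=\l_1\geq\l_2\geq\dots\geq\l_n$, and $\l=\max_{i\geq2}|\l_i|$. Asymptotic statements refer to a sequence of such graphs with
\begin{equation}\label{bound}
d\to\infty,
\end{equation}
and \whp\ means with probability tending to one. We fix $\a>0$, put $p=\a/d$, and form $G_p$ by retaining the edges of $G$ independently with probability $p$. Its component sizes are $L_1\geq L_2\geq\cdots$, continued by zeros. Let $\rho$ be the largest root of $\rho=1-e^{-\a\rho}$.

Frieze, Krivelevich and Martin \cite{FKM} extended the theorem of Erd\H{o}s and R\'enyi \cite{ER} to graphs with $\l=o(d)$: \whp\ $L_1=O(\log n)$ if $\a<1$, while $L_1=(\rho+o(1))n$ and $L_2=O(\log n)$ if $\a>1$. The subcritical statement holds for every $d$-regular graph. The hypotheses for the supercritical one have since been weakened to isoperimetric conditions, by Diskin, Erde, Kang and Krivelevich \cite{DEKK} for $L_1$ and by Diskin and Krivelevich \cite{DK} for $L_2$. These results describe typical behaviour. For the hypercube, large deviation estimates for $L_1$ were obtained by Anastos, Diskin, Lichev and Zhukovskii \cite{ADLZ}.

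For $G=K_n$ the exact exponential rates are known. The sequence $\bL=(L_1/n,L_2/n,\dots)$ lies in the space $\cX$ of non-increasing, non-negative sequences of sum at most $1$, which is compact in the supremum metric. Put
$$\s(y)=\log\frac{\sinh(\a y/2)}{\a y/2},\qquad R(y)=\bar y\log(\a\bar y)-\frac{\a\bar y^2}{2},\quad\mbox{where }\bar y=\min\{y,1/\a\},$$
with $\s(0)=R(0)=0$, and for $x\in\cX$ let
$$I(x)=I_\a(x)=\frac\a2-\log\a+R\Big(1-\sum_ix_i\Big)-\sum_ix_i\s(x_i).$$
The last sum is continuous on $\cX$, and $R$ is continuous and non-increasing, so $I$ is lower semicontinuous. We say that $G$ has property $\LD(\a)$ if
$$\limsup\frac1n\log\Pr(\bL\in C)\leq-\inf_CI\qquad\mbox{and}\qquad\liminf\frac1n\log\Pr(\bL\in O)\geq-\inf_OI$$
for all closed $C\subseteq\cX$ and all open $O\subseteq\cX$. The complete graph has this property. This is due to O'Connell \cite{OC} for $L_1$ and to Puhalskii \cite{Pu} for the whole sequence; our formula for $I$ is a rearrangement of that of Andreis, K\"onig and Patterson \cite{AKP}. An extension to inhomogeneous random graphs defined by a kernel is given by Andreis, K\"onig, Langhammer and Patterson \cite{AKLP}.

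One might expect the rates for $G$ to approach those of $K_n$ only as $\l/d\to0$. In fact they are equal as soon as $\l/d$ is below a positive threshold. Let
$$\theta(a)=\frac{1-e^{-a}}{a},\qquad x^*=\brac{\tfrac12,\tfrac12,0,0,\dots}.$$

\begin{theorem}\label{th1}
Suppose that $d\to\infty$.
\begin{itemize}
\item[(a)] If $\a\geq40$ and $\l\leq\theta(\a/2)d$ then $G$ has property $\LD(\a)$.
\item[(b)] If $\a>0$ and $\l_2\leq\theta(\a)d$ then $G$ has property $\LD(\a)$.
\item[(c)] If $\a>0$ and $\theta(\a/2)<\mu<1$ then there are graphs with $\l=(\mu+o(1))d$ which do not have property $\LD(\a)$. The upper bound fails for all small closed balls around $x^*$.
\end{itemize}
\end{theorem}

Thus for $\a\geq40$ the threshold is exactly $2(1-e^{-\a/2})/\a$. We believe this to be the threshold for every $\a$, but for $\a<40$ we have only located it between $\theta(\a)$ and $\theta(\a/2)$, whose ratio is $2/(1+e^{-\a/2})$.

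The next theorem identifies the graphs which imitate $K_n$ for all $\a$ at once. It also shows that $\theta(\a/2)$ is the exact threshold at the point $x^*$ for every $\a$, and that the threshold remains $(2+o(1))/\a$ for large $\a$ if we observe only $L_1$.

\begin{theorem}\label{th2}
Suppose that $d\to\infty$, and fix $\eps>0$.
\begin{itemize}
\item[(a)] $G$ has property $\LD(\a)$ for all $\a>0$ if and only if every set of $\lfloor n/2\rfloor$ vertices sends at least $(\frac14-o(1))dn$ edges to its complement.
\item[(b)] If $\a>0$ and $\l_2\leq\theta(\a/2)d$ then, for each small $\delta>0$ and all large $n$,
$$\Big|\frac1n\log\Pr(\|\bL-x^*\|_\infty\leq\delta)+I(x^*)\Big|\leq\eps.$$
\item[(c)] If $\a$ is large in terms of $\eps$ then there are graphs with $\l=(2+\eps+o(1))d/\a$ for which the upper bound in $\LD(\a)$ fails for a set of the form $\{x:x_1\leq y\}$.
\item[(d)] If $G$ has property $\LD(\a)$ then $|L_1-\rho n|\leq\eps n$ and $L_2\leq\eps n$ with probability $1-e^{-\Omega(n)}$. If also $\a>1$ and $\l_2\leq(1-1/\a-\eps)d$ then \whp\ $L_2=O(\log n)$.
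\end{itemize}
\end{theorem}

When $\l=o(d)$, Theorem \ref{th1}(b) and Theorem \ref{th2}(d) give back the supercritical theorem of \cite{FKM}.

The proof first bounds probabilities in terms of a functional $J$ of the local densities of the large components. This is the analogue for $G$ of the rate function in \cite{AKLP}. The main step, in Lemmas \ref{single} and \ref{joint}, is to show that below the threshold constant densities are optimal.

\section{Properties of $d$-regular graphs}
Let $P=A/d$. For a function $f$ on $V$ write $\av f=\frac1n\sum_vf(v)$ and $\|f\|^2=\av{f^2}$. Note that $\av{Pf}=\av f$. For $a,b\geq0$ let
\begin{equation}\label{phi}
\ph(a,b)=a\log\frac ab-a+b=(a-b)^2\int_0^1\frac{(1-t)\,dt}{b+t(a-b)},
\end{equation}
with $\ph(0,b)=b$ and $\ph(a,0)=\infty$ for $a>0$.

A {\em profile} is a tuple $f=(f_0,\dots,f_k)$ of non-negative functions on $V$ with sum $1$. Here $f_0$ will be the density of the small components. We always write $x_i=\av{f_i}$ and $h_i=f_i-x_i$, and we let $x(f)\in\cX$ consist of $x_1,\dots,x_k$ in non-increasing order, followed by zeros. Define
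$$J(f)=\sum_{i=0}^k\av{f_i\log f_i}+\frac\a2\Big(1-\sum_{i=0}^k\av{f_iPf_i}\Big)-\sum_{i=1}^k\av{f_i\log(1-e^{-\a Pf_i})}.$$
Since $1-e^{-\a y}=\a y\,e^{\s(y)-\a y/2}$, we have
\begin{equation}\label{split}
J(f)-I(x(f))=D_0+D_1+\dots+D_k,
\end{equation}
where
\begin{align*}
D_0&=\av{f_0\log(\a f_0)}-\frac\a2\av{f_0Pf_0}-R(x_0),\\
D_i&=\av{\ph(f_i,Pf_i)}-\av{f_i\s(Pf_i)}+x_i\s(x_i)\qquad(i\geq1).
\end{align*}
All these terms vanish if the $f_i$ are constant and $x_0\leq1/\a$.

\begin{lemma}\label{single}\
\begin{itemize}
\item[(a)] Let $X(y)=y/(1-e^{-\a y})$, with $X(0)=1/\a$, and let $X_i=X(x_i)$. For $i\geq1$,
$$D_i\geq\av{\ph(X_i+h_i,X_i)}-\frac\a2\av{h_iPh_i}\geq\frac\a2\brac{\theta(\a)\|h_i\|^2-\av{h_iPh_i}}.$$
\item[(b)] If $\delta\geq0$ and $\a\av{f_0Pf_0}\leq x_0+2\delta$ then
$$D_0\geq c\|h_0\|^2-\frac\a2\max\{\av{h_0Ph_0},0\}-\delta,$$
where $c=1/2$. For $\a\geq40$ we may take $c=2.7$.
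\end{itemize}
\end{lemma}

\proofstart
(a) We drop the index $i$ and may assume $x>0$. Put $g=Pf$ and $b=X-x=Xe^{-\a x}$. The log-sum inequality gives
$$f\log\frac{f}{1-e^{-\a g}}+b\log\frac{b}{e^{-\a g}}\geq(f+b)\log(f+b),$$
with equality when $f=g=x$. Average over $V$ and subtract this case of equality. The second term on the left is affine in $g$, so it cancels, and we get
$$D+\frac\a2\av{hPh}=\av{f\log\frac{f}{1-e^{-\a g}}}-x\log X\geq\av{\ph(X+h,X)}.$$
Jensen's inequality in \eqref{phi} shows that $\ph(X+h,X)\geq h^2/(2(X+h/3))$. The function $X(y)-y/2=\frac y2\coth\frac{\a y}2$ is increasing and $h\leq1-x$. Hence $X+h/3\leq X(1)=1/(\a\theta(\a))$.

(b) Let $y=\min\{x_0,1/\a\}$. If $x_0\leq1/\a$ then $D_0=\av{\ph(f_0,y)}-\frac\a2\av{h_0Ph_0}$. Otherwise
$$D_0\geq\av{\ph(f_0,y)}+x_0-\frac1\a-\frac{x_0+2\delta}2+\frac1{2\a}\geq\av{\ph(f_0,y)}-\delta.$$
By \eqref{phi}, $\av{\ph(f_0,y)}\geq\|h_0\|^2\int_0^1\frac{1-t}{y+t(1-y)}\,dt$ when $y>0$. The integral is at least $1/2$ and decreases with $y$. At $y=1/40$ it exceeds $\ph(1,1/40)>2.7$.
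\proofend

To reach the threshold we must treat the components together, using the fact that their densities add up to at most $1$.

\begin{lemma}\label{joint}
If $\a\geq40$ and $\l\leq\theta(\a/2)d$ then every profile satisfies
$$D_1+\dots+D_k\geq-\frac32\|f_0-Pf_0\|^2.$$
\end{lemma}

\proofstart
Put $z=\a/4\geq10$, $\kappa=\coth z-1/z\in[0.9,1)$ and $\tau(y)=y\s(y)$. With $s=2zy$ we have
$$\s'(y)=2z\Big(\coth s-\frac1s\Big),\quad y^2\s''(y)=1-\frac{s^2}{\sinh^2s},\quad y^3\s'''(y)=\frac{2s^3\cosh s}{\sinh^3s}-2,$$
and $y^4\s''''(y)\leq6$. So $\s'$ is non-negative and increasing. The function $y\s'(y)=s\coth s-1$ is convex, so $\tau''=\s'+(y\s')'$ is increasing too. Direct calculation gives
\begin{equation}\label{half}
\s'(\tfrac12)=2z\kappa,\qquad\tau''(\tfrac12)=2z^2(1-\kappa^2),\qquad\frac1{\theta(\a/2)}-1=z(1+\kappa).
\end{equation}
For $t,y\in[0,1]$ define
$$Q_t(y)=z^2\kappa(1+\kappa)-(1-t)\brac{\tau''(y)-\tau''(\tfrac12)},\qquad\nu_t=\frac{(\s')^2}{4Q_t},\qquad\om_t=\frac1{1+\kappa}+\nu_t.$$
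We claim that $Q_t>0$, that $\om_t$ is increasing and less than $2$, and that
\begin{equation}\label{pair}
(2-\om_t(y))(2-\om_t(y'))\geq1\qquad\mbox{whenever }y,y'\geq0\mbox{ and }y+y'\leq1.
\end{equation}

We omit the subscript $t$ while proving this. For $y\in[\frac14,1]$ we have $s\geq5$, and therefore
$$1.6z\leq\s'\leq2z,\quad0.99\leq y^2\s''\leq1,\quad y^3\s'''\leq-1.9,\quad0\leq y^2\tau'''\leq1.1,\quad\tau''''<0.$$
Now $Q$ is non-increasing on $[0,1]$ and $Q(1)\geq Q(\frac12)-1.1\geq1.69z^2$. Thus $Q>0$ and $\om$ is increasing. By \eqref{half}, $\nu(\frac12)=\kappa/(1+\kappa)\leq\frac12$ and $\om(\frac12)=1$. Integrating the bounds on $\s''$ gives
$$\frac{\nu(1)}{\nu(\frac12)}\leq\Big(1+\frac1{1.8z}\Big)^2\Big(1+\frac{1.1}{1.69z^2}\Big)\leq1+\frac{1.25}z,\qquad\frac{\nu(\frac14)}{\nu(\frac12)}\leq\Big(1-\frac{0.99}z\Big)^2\leq1-\frac{1.8}z.$$
In particular $\nu\leq0.6<2-\om$ on $[0,1]$. With $\gamma=\nu(\frac12)/z\leq0.05$ we get
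$$(2-\om(\tfrac14))(2-\om(1))\geq(1+1.8\gamma)(1-1.25\gamma)\geq1,$$
which proves \eqref{pair} when $\min\{y,y'\}\leq\frac14$. Next let $\xi=\log\nu$. On $[\frac14,1]$ we have $0\leq-Q'/Q\leq0.07/(zy^2)$ and $Q''\geq0$, so
$$0\leq\xi'=\frac{2\s''}{\s'}-\frac{Q'}Q\leq\frac{1.32}{zy^2},\qquad\xi''\leq\frac{2\s'''}{\s'}+\Big(\frac{Q'}Q\Big)^2\leq-\frac{1.9}{zy^3}+\frac{0.005}{z^2y^4}.$$
It follows that $\xi''+2(\xi')^2\leq(3.5-1.9zy)/(z^2y^4)<0$. Hence $-\om''\geq\nu(\xi')^2$ and
$$-\om''\cdot(2-\om)\geq\nu^2(\xi')^2=(\om')^2.$$
So $\log(2-\om)$ is convex on $[\frac14,1]$. It is also decreasing and vanishes at $\frac12$, which proves the remaining case of \eqref{pair}.

We turn to the profile. For $i\geq1$ put $\ell_i=f_i-Pf_i$, $m_i=Ph_i$ and $y_i=x_i+tm_i$. Since $\ell_i$ and $m_i$ have mean zero, Taylor's formula gives
\begin{align*}
\av{f_i\s(Pf_i)}-x_i\s(x_i)&=\av{\ell_i(\s(Pf_i)-\s(x_i))+\tau(Pf_i)-\tau(x_i)-\tau'(x_i)m_i}\\
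&=\int_0^1\av{\s'(y_i)\ell_im_i+(1-t)\tau''(y_i)m_i^2}dt.
\end{align*}
Use $\s'(y_i)\ell_im_i\leq\nu_t(y_i)\ell_i^2+Q_t(y_i)m_i^2$. The coefficient of $m_i^2$ then becomes $z^2\kappa(1+\kappa)+2(1-t)z^2(1-\kappa^2)$, whose integral is $z^2(1+\kappa)$. The bound on $\l$ and \eqref{half} imply
$$\|\ell_i\|\geq\|h_i\|-\|m_i\|\geq z(1+\kappa)\|m_i\|.$$
Therefore
\begin{equation}\label{energy}
\av{f_i\s(Pf_i)}-x_i\s(x_i)\leq\int_0^1\av{\om_t(y_i)\ell_i^2}dt.
\end{equation}

Fix $t$ and a vertex. The numbers $y_i=(1-t)x_i+tPf_i$ are non-negative and have sum at most $1$. Let $a$ be the sum of the positive $\ell_i$, and let $y$ be the largest $y_i$ among these indices, or $0$ if there are none. Define $-b$ and $y'$ in the same way from the negative $\ell_i$. By \eqref{pair}, $(2-\om_t(y))a^2+(2-\om_t(y'))b^2\geq2ab$, so
$$\sum_{i\geq1}\om_t(y_i)\ell_i^2\leq\om_t(y)a^2+\om_t(y')b^2\leq\frac12(a+b)^2+\frac32(a-b)^2.$$
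On the other hand, the denominators in \eqref{phi} for the terms $\ph(f_i,Pf_i)$ have sum at most $1$. The Cauchy--Schwarz inequality thus gives $\sum_{i\geq1}\ph(f_i,Pf_i)\geq\frac12(a+b)^2$. As $a-b=Pf_0-f_0$, the lemma follows from \eqref{energy}.
\proofend

We now relate $J$ to partitions of $V$. Let $d_S(v)$ be the number of neighbours of $v$ in $S$, and let $d^+_S(v)=\max\{d_S(v),1\}$. For an ordered partition $\bS=(S_0,\dots,S_k)$, possibly with empty parts, let
$$e(\bS)=\frac{dn}2\Big(1-\sum_{i=0}^k\av{\one_{S_i}P\one_{S_i}}\Big)$$
be the number of edges between different parts. Put
$$\pi(S)=\prod_{v\in S}\brac{1-(1-p)^{d_S^+(v)}},\qquad w(\bS)=(1-p)^{e(\bS)}\prod_{i=1}^k\pi(S_i).$$
Part (a) below uses the mean-field method for low-complexity Gibbs measures; see \cite{CD,BM,Au}.

\begin{lemma}\label{count}
Fix $k$ and $c>0$.
\begin{itemize}
\item[(a)] Let $\cS$ be a non-empty family of partitions, all with $|S_i|=n_i$ for $0\leq i\leq k$. There is a profile $f$ with $x_i=n_i/n+o(1)$ such that
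$$\av{f_0Pf_0}\leq\max_{\bS\in\cS}\av{\one_{S_0}P\one_{S_0}}+o(1),\qquad\sum_{\bS\in\cS}w(\bS)\leq e^{-nJ(f)+o(n)}.$$
\item[(b)] Let $f$ be a profile with $f_i\geq c$ for $i\geq1$. Put each $v$ in $S_i$ with probability $f_i(v)$, independently, and let $q(\bS)$ be the probability of the resulting partition. Then \whp\ $w(\bS)=q(\bS)e^{-nJ(f)+o(n)}$, $\|P\one_{S_i}-Pf_i\|=o(1)$ for all $i$, and each of $S=S_1,\dots,S_k$ satisfies
\begin{equation}\label{deg}
\sum_{v\in S}\frac1{d_S^+(v)}\leq\frac n{\sqrt d}.
\end{equation}
\end{itemize}
\end{lemma}

\proofstart
(a) If $T$ is a random subset of $S$ of density $d^{-1/2}$ then $\E\|P\one_S-\sqrt d\,P\one_T\|^2\leq d^{-1/2}$. So for each $S$ we can fix a set $T(S)$ of size at most $3n/\sqrt d$ for which this squared norm is at most $3/\sqrt d$. Classify the partitions in $\cS$ by $(T(S_0),\dots,T(S_k))$. There are $e^{o(n)}$ classes. Take a class of largest total weight $W$, choose $\bS$ from it with probability $w(\bS)/W$, and let $g_i=\E\one_{S_i}$. By convexity, $\|P\one_{S_i}-Pg_i\|=o(1)$ uniformly in the class.

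Fix a small $\eta>0$ and let $f_i=(1-\eta)g_i+\eta/(k+1)$. By the concavity of $1-e^{-\a y}$, for large $d$ and all $y\in[0,1]$,
$$(1-\eta)\brac{1-(1-p)^{\max\{dy,1\}}}\leq1-e^{-\a((1-\eta)y+\eta/(k+1))}.$$
The logarithm of the right side is a Lipschitz function of $y$. Hence, throughout the class,
$$\frac{\log w(\bS)}n\leq-\frac\a2\Big(1-\sum_{i\geq0}\av{\one_{S_i}Pg_i}\Big)+\sum_{i\geq1}\av{\one_{S_i}\log(1-e^{-\a Pf_i})}+O(\eta)+o(1).$$
Now $\log W$ equals $\E\log w(\bS)$ plus the entropy of $\bS$, and by subadditivity the entropy is at most $-n\sum_i\av{g_i\log g_i}$. Replacing $g_i$ by $f_i$ we obtain
$$\frac1n\log W\leq-J(f)+O(\eta\log(1/\eta))+o(1).$$
Also $x_i=n_i/n+O(\eta)$ and $\av{f_0Pf_0}=\E\av{\one_{S_0}P\one_{S_0}}+O(\eta)+o(1)$. Let $\eta\to0$ slowly.

(b) The variable $d_{S_i}(v)$ is a sum of $d$ independent indicators and has mean $dPf_i(v)$. So $\E\|P\one_{S_i}-Pf_i\|^2\leq1/d$. For $i\geq1$ it is below $cd/2$ with probability $e^{-\Omega(d)}$. Therefore $\E(1/d^+_{S_i}(v))=O(1/d)$, which gives \eqref{deg}, and
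$$\E\Big|\log\big(1-(1-p)^{d^+_{S_i}(v)}\big)-\log\big(1-e^{-\a Pf_i(v)}\big)\Big|=o(1),$$
since the first logarithm lies in $[\log p,0]$. In $\log(w(\bS)/q(\bS))$ replace the first logarithm by the second, and in $e(\bS)$ replace $P\one_{S_i}$ by $Pf_i$. The change is $o(n)$ \whp. What remains is a sum of $n$ independent variables with bounded variances and total mean $-nJ(f)$.
\proofend

For a constant $\mu\in[0,1)$ we will use the condition
\begin{equation}\label{gap}
\av{hPh}\leq\mu\|h\|^2+o(1)\quad\mbox{uniformly over }h:V\to[-1,1]\mbox{ with }\av h=0.
\end{equation}
It holds if $\l_2\leq(\mu+o(1))d$. Taking $h=\one_B-|B|/n$ shows that, for fixed $\eps>0$, any set $B$ with $\eps n\leq|B|\leq(1-\eps)n$ sends $\Omega(dn)$ edges to its complement. The next proof is a vertex version of the sprinkling argument of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}.

\begin{lemma}\label{induced}
Assume \eqref{gap}. Let $S$ contain each vertex independently, with probabilities at least a constant $c>0$. Then \whp\ $G[S]$ has a component with $|S|-o(n)$ vertices.
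\end{lemma}

\proofstart
We may suppose that $S\supseteq S'\cup S''$, where $S',S''$ are independent random sets of density $c/2$. Call a component of $G[S']$ {\em big} if it has at least $cd/4$ vertices. There are $O(n/d)$ of these. The set $Y$ of vertices with fewer than $cd/4$ neighbours in $S'$ has size $o(n)$ \whp. Let $V'$ be the set of vertices with a neighbour in a big component. A vertex outside $V'\cup Y$ has at least $cd/4$ neighbours in $Y$, so $|V'|=n-o(n)$. Assign each vertex of $V'$ to a big component in which it has a neighbour.

Fix $0<\eps<1/4$. Each of the $2^{o(n)}$ bipartitions of the big components splits $V'$ in two. If both sides have at least $\eps n$ vertices then $\Omega(dn)$ edges join them, and these contain a matching of size $\Omega(n)$. With probability $1-e^{-\Omega(n)}$ some edge of the matching lies inside $S''$. So \whp\ this happens for all such bipartitions.

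Now classify the vertices of $V'$ by the component of $G[S]$ containing their big component. We have shown that the classes cannot be divided into two groups with at least $\eps n$ vertices each. So one class has at least $|V'|-\eps n$ vertices. Those of its members that lie in $S$ belong to a single component of $G[S]$.
\proofend

\section{Proof of Theorem \ref{th1}}
Let $K=\lceil d^{1/4}\rceil$, and let $Z(S)$ be the number of vertices in components of $G_p[S]$ of size at least $K$. We start with a comparison between graphs and digraphs. It goes back to McDiarmid \cite{McD}, and Biskup, Chayes and Smith \cite{BCS} used it to estimate the probability that $G(n,\a/n)$ is connected.

\begin{lemma}\label{conn}
The following hold uniformly over $S\subseteq V$.
\begin{itemize}
\item[(a)] $\Pr(Z(S)=|S|)\leq e^{o(n)}\pi(S)$.
\item[(b)] If $S$ satisfies \eqref{deg} then $G[S]$ has at most $10n/K$ components, and with probability at least $e^{-o(n)}\pi(S)$ they all remain connected in $G_p[S]$.
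\end{itemize}
\end{lemma}

\proofstart
Put $r=10n/K$. Both $p^{-r}$ and the number of sets of at most $r$ vertices or edges of $G$ are at most $\exp(O(r\log d))=e^{o(n)}$. Form a digraph by retaining each of the two orientations of each edge of $G[S]$ independently with probability $p$. For $Y\subseteq S$, the set of vertices with a directed path to $Y$ has the same distribution as the set of vertices joined to $Y$ in $G_p[S]$. Indeed, a search from $Y$ examines each edge in at most one direction.

(a) If $Z(S)=|S|$ then all of $S$ is joined to some $Y$ with $|Y|\leq r$. In the digraph this requires an arc out of every vertex of $S\setminus Y$, which has probability at most $p^{-r}\pi(S)$. Sum over $Y$.

(b) Condition on every non-isolated vertex of $G[S]$ having an outgoing arc. This event has probability at least $\pi(S)$. Select one outgoing arc uniformly at each such vertex. The selected arcs lead to independent uniform neighbours. Let $M$ be the transition matrix of simple random walk on the non-isolated vertices. Its eigenvalues lie in $[-1,1]$, so the expected number of selected cycles of length $j\geq2$ is at most
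$${\rm tr}\,M^j\leq{\rm tr}\,M^2=\sum_v\sum_{v'\sim v}\frac1{d_S(v)d_S(v')}\leq\sum_v\frac1{d_S(v)}\leq\frac n{\sqrt d}.$$
There are at most $n/K$ selected cycles longer than $K$, and at most $n/\sqrt d$ isolated vertices. The expected number of cycles and isolated vertices is thus at most $Kn/\sqrt d+n/K\leq r/2$. So with conditional probability at least $1/2$, all of $S$ has directed paths to some set of size at most $r$. Taking the most likely such set, we see that $G_p[S]$ has at most $r$ components with probability at least $e^{-o(n)}\pi(S)$.

To each such outcome add at most $r$ edges, so as to connect every component of $G[S]$. This multiplies its probability by at least $p^r$, and each graph arises from at most $e^{o(n)}$ outcomes.
\proofend

Fix $\delta\in(0,1)$ and let $\eps_0=\min\{\delta/2,\delta^3/(24\a)\}$. Call $U\subseteq V$ {\em dense} if $\a\av{\one_UP\one_U}>|U|/n+\delta$. The first step in the next proof, that average degree above $1/p$ produces large components, is close to a result of Christoph, Morawski and Wigderson \cite{CMW}.

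\begin{lemma}\label{peel}
For large $n$, every dense set $U$ satisfies
$$\Pr(Z(U)=0)\leq\frac{\a n}{\eps_0}\,\Pr(\eps_0n/2\leq Z(U)\leq\eps_0n).$$
\end{lemma}

\proofstart
Choose $g:V\to[0,1]$, vanishing outside $U$, to maximise
$$\Phi(g)=\av{\tfrac\a2gPg-g-(1-g)\log(1-g)}.$$
As $y+(1-y)\log(1-y)\leq(y^2+y^3)/2$, we have $\Phi(\frac\delta2\one_U)\geq\delta^3/16$. Hence $\av g\geq2\Phi(g)/\a\geq3\eps_0$. Optimising one coordinate at a time shows that $g=1-e^{-\a Pg}$ on $U$.

Consider the branching process in which a particle at $v\in U$ has a child at each neighbour in $U$ independently with probability $p$. Its survival probabilities are the limit of the iterates, starting from $\one_U$, of the monotone map
$$\Psi(s)(v)=1-\prod_{v'\in U,\ v'\sim v}(1-ps(v')).$$
Since $\Psi(g)\geq g$, the process started at $v$ survives with probability at least $g(v)$. Until $K$ particles have appeared, it can be coupled with the exploration of the component of $v$ in $G_p[U]$, unless a child is born at a vertex already visited. This has probability at most $K^2p=o(1)$. Thus $\E Z(U)\geq(3\eps_0-o(1))n$, and the event ${\cal A}=\{Z(U)\leq\eps_0n\}$ has probability at most $1-\eps_0$.

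Adding an edge increases $Z(U)$ by at most $2K=o(n)$. So the Efron--Stein inequality gives
$$\eps_0\Pr({\cal A})\leq{\rm Var}(\one_{\cal A})\leq p\sum_{e\in E}\Pr(e\mbox{ is absent and pivotal for }{\cal A})\leq\frac{\a n}2\Pr(\eps_0n/2\leq Z(U)\leq\eps_0n).$$
\proofend

\begin{lemma}\label{upper}
Let $k=\lfloor2/\eps_0\rfloor+1$, let $n$ be large, and let $C\subseteq\cX$ have $\Pr(\bL\in C)>0$. There is a profile $f=(f_0,\dots,f_k)$ such that $x(f)$ is within distance $\delta$ of $C$,
$$\a\av{f_0Pf_0}\leq x_0+2\delta\qquad\mbox{and}\qquad\Pr(\bL\in C)\leq e^{-nJ(f)+o(n)}.$$
\end{lemma}

\proofstart
Call a partition $\bS=(S_0,\dots,S_j)$ {\em admissible} if it has two properties. First, at most one of $S_1,\dots,S_j$ has fewer than $\eps_0n/2$ vertices, so that $j\leq k$. Second, the numbers $|S_i|/n>\eps_0$ with $i\geq1$ are, up to order, exactly the coordinates exceeding $\eps_0$ of some point of $C$. Let
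$$w'(\bS)=(1-p)^{e(\bS)}\Pr(Z(S_0)=0)\prod_{i=1}^j\Pr(Z(S_i)=|S_i|).$$
Suppose $\bL\in C$. Put the components of size less than $K$ into $S_0$ and make every other component a part. Merge two of the latter parts as long as two have fewer than $\eps_0n/2$ vertices. The result is admissible, so $\Pr(\bL\in C)\leq\sum w'(\bS)$, summed over admissible partitions.

If $S_0$ is dense then Lemma \ref{peel} gives $w'(\bS)\leq(\a n/\eps_0)\sum w'(\bS')$. Here $\bS'$ runs over the partitions obtained by moving between $\eps_0n/2$ and $\eps_0n$ vertices from $S_0$ to a new last part. Each $\bS'$ is admissible and determines $\bS$. After at most $k$ rounds of this substitution no dense $S_0$ remains, and we have lost a factor polynomial in $n$. At a further polynomial cost we fix $j$ and the sizes of the parts. Lemma \ref{conn}(a) gives $w'(\bS)\leq e^{o(n)}w(\bS)$. Append empty parts to make $j=k$, and apply Lemma \ref{count}(a). The resulting $x(f)$ is within $\eps_0+o(1)$ of $C$.
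\proofend

\begin{lemma}\label{lower}
Assume \eqref{gap}. Fix $k$, constants $c,\eps>0$, and $0\leq u<1/\a$. If $f$ is a profile with $f_0\equiv u$ and $f_i\geq c$ for $1\leq i\leq k$, then
$$\Pr(\|\bL-x(f)\|_\infty\leq\eps)\geq e^{-nJ(f)-o(n)}.$$
\end{lemma}

\proofstart
Choose $\bS$ as in Lemma \ref{count}(b). Call it {\em typical} if the conclusions of that lemma hold and each of $S_1,\dots,S_k$ satisfies the conclusion of Lemma \ref{induced}. Then $|S_i|=x_in+o(n)$. Since $\bS$ is typical \whp, the typical partitions have total weight $\sum w(\bS)\geq e^{-nJ(f)-o(n)}$.

For typical $\bS$ let ${\cal E}_\bS$ be the intersection of the following independent events: $G_p$ has no edge between different parts; the components of $G[S_1],\dots,G[S_k]$ remain connected; and $G_p[S_0]$ has no component larger than $\eps n/2$. This event implies $\|\bL-x(f)\|_\infty\leq\eps$.

To estimate the third event, fix $u<u'<1/\a$. Only $o(n)$ vertices have more than $u'd$ neighbours in $S_0$. With probability $e^{-o(n)}$ no edge of $G_p[S_0]$ meets them. Given this, the component of any vertex in $G_p[S_0]$ has expected size at most $1/(1-\a u')$, so the third event holds \whp. Together with Lemma \ref{conn}(b), this gives $\Pr({\cal E}_\bS)\geq e^{-o(n)}w(\bS)$.

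Finally, a given subgraph of $G$ lies in at most $e^{o(n)}$ of the events ${\cal E}_\bS$. Indeed, $\bS$ is determined by naming one vertex from each of the at most $10n/K$ components in each of $S_1,\dots,S_k$.
\proofend

We can now prove (a) and (b). For (b) we use only \eqref{gap} with $\mu=\theta(\a)$.

The lower bound needs only \eqref{gap} for some $\mu<1$. Let $x\in\cX$ and $0<\eps<1$. Keep the coordinates of $x$ that exceed $\eps$, put $u=(1-\eps)\min\{1/\a,1-\sum_ix_i\}$, and divide any remaining mass into finitely many positive pieces of size at most $\eps$. This defines a constant profile $f$ with $f_0\equiv u$ and $\|x(f)-x\|_\infty\leq\eps$. Coordinates of size at most $\eps$ contribute at most $\s(\eps)$ to the last sum in $I$. Hence $J(f)=I(x(f))\to I(x)$ as $\eps\to0$, and Lemma \ref{lower} gives the bound for open sets.

For the upper bound, let $C$ be closed and take $f$ from Lemma \ref{upper}. In case (b), Lemma \ref{single} and $\a\theta(\a)<1$ give $D_0\geq-\delta-o(1)$ and $D_i\geq-o(1)$ for $i\geq1$. In case (a) we have $\frac\a2\theta(\a/2)<1$ and $\theta(\a/2)<0.05$, so Lemmas \ref{single}(b) and \ref{joint} give
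$$D_0+\dots+D_k\geq\brac{2.7-1-\tfrac32(1.05)^2}\|h_0\|^2-\delta\geq-\delta.$$
In both cases \eqref{split} yields
$$\limsup\frac1n\log\Pr(\bL\in C)\leq\delta-\inf\{I(x):{\rm dist}(x,C)\leq\delta\}.$$
By compactness and lower semicontinuity, the right side tends to $-\inf_CI$ as $\delta\to0$.

It remains to prove (c). Take two cliques on disjoint copies of $\mathbb Z_m$, and join $v$ in the first to $v'$ in the second when $v'-v\in B$. The eigenvalues are $m-1\pm|B|$ and $-1\pm|\sum_{b\in B}\zeta^b|$, where $\zeta\neq1$ runs over the $m$th roots of unity. Hoeffding's inequality for a random set shows that we can choose $B$ of density $\frac{1-\mu}{1+\mu}+o(1)$ with all these sums $o(m)$. Then $\l=(\mu+o(1))d$. The function $\chi$ equal to $1$ on one clique and $-1$ on the other satisfies $P\chi=(\mu+o(1))\chi$.

For $0<t<\frac12$ consider the profile $f=(0,\frac12+t\chi,\frac12-t\chi)$, for which $x(f)=x^*$. With $z=\a/4$,
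\begin{equation}\label{gain}
J(f)-I(x^*)=\psi(t)+\psi(-t)-2\psi(0)+o(1),\qquad\psi(t)=\brac{\tfrac12+t}\log\frac{\frac12+t}{\sinh(z+2z\mu t)}.
\end{equation}
Now
$$\psi''(0)=2-4z\mu\coth z+\frac{2z^2\mu^2}{\sinh^2z}=2\brac{1-\frac\mu{\theta(\a/2)}}\brac{1-\frac{\mu ze^{-z}}{\sinh z}}<0.$$
So for a small fixed $t$ there is $\gamma>0$ with $J(f)\leq I(x^*)-\gamma$ for large $n$. By Lemma \ref{lower}, every ball around $x^*$ has probability at least $e^{-n(I(x^*)-\gamma)-o(n)}$. But $I>I(x^*)-\gamma/2$ on all small balls around $x^*$.
\proofend

\section{Proof of Theorem \ref{th2}}
(a) Suppose first that the condition on bisections holds. Given $h:V\to[-1,1]$ with mean zero, choose independent signs $\chi(v)=\pm1$ with means $h(v)$. As $P$ has zero diagonal, $\E\av{\chi P\chi}=\av{hPh}$. Changing $O(\sqrt n)$ signs on average turns $\chi$ into a bisection, and each change alters $\av{\chi P\chi}$ by at most $4/n$. A bisection cutting $m$ edges has $\av{\chi P\chi}=1-4m/(dn)\leq o(1)$. So \eqref{gap} holds with $\mu=0$, and the proof of Theorem \ref{th1}(b) applies to every $\a$.

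Conversely, suppose that for some $c>0$ and infinitely many $n$ a bisection cuts at most $(\frac14-c)dn$ edges. All of them are absent with probability at least $\exp(-\a(\frac14-c)n-o(n))$, and then $L_1\leq(\frac12+c)n$. However, $\s(y)\leq\a y/2$ and $R\geq-1/(2\a)$. So $x_1\leq\frac12+c$ implies
$$I(x)\geq\a\brac{\frac14-\frac c2}-\log\a-\frac1{2\a},$$
and $\LD(\a)$ fails for large $\a$.

(b) The lower bound has already been proved. Apply Lemma \ref{upper} to the closed ball of radius $\delta$ around $x^*$. We may assume that $x_1$ and $x_2$ are within $2\delta$ of $\frac12$, so that $\av{1-f_1-f_2}\leq4\delta$. By Lemma \ref{single} and $\av{h_iPh_i}\leq x_i$, the terms $D_i$ with $i\neq1,2$ have sum at least $-O(\delta)$. Put $X=X(\frac12)=1/(\a\theta(\a/2))$. Lemma \ref{single}(a) gives
$$D_1+D_2\geq\Big\langle\sum_{i=1}^2\Big(\ph(X_i+h_i,X_i)-\frac{h_i^2}{2X}\Big)\Big\rangle.$$
The expression being averaged is a uniformly continuous function of $x_1,x_2,f_1(v),f_2(v)$. It is non-negative when $x_1=x_2=\frac12$ and $f_1(v)+f_2(v)=1$, because \eqref{phi} implies $\ph(X+t,X)+\ph(X-t,X)\geq t^2/X$. So for small $\delta$ we have $J(f)\geq I(x(f))-\eps/3\geq I(x^*)-2\eps/3$.

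(c) Use the graphs of Theorem \ref{th1}(c) with $\mu=(2+\eps)/\a$. As $\a\to\infty$, the quantity $\psi(t)+\psi(-t)-2\psi(0)$ in \eqref{gain} tends to
$$\brac{\tfrac12+t}\log(1+2t)+\brac{\tfrac12-t}\log(1-2t)-(2+\eps)t^2=-\eps t^2+O(t^4).$$
So for large $\a$ the gain $\gamma$ in that proof can be taken to depend only on $\eps$. On the other hand $x_1\leq\frac12$ implies $I(x)\geq I(x^*)-1/(2\a)$, since $\s$ is increasing and $R\geq-1/(2\a)$. For large $\a$ and small $\delta$ we thus have $I>I(x^*)-\gamma/2$ on $\{x_1\leq\frac12+\delta\}$. This set contains a ball around $x^*$, so the upper bound fails for it.

(d) We first show that $I$ can vanish only at $(\rho,0,0,\dots)$. It is non-negative for every $\a$, being the rate function for $K_n$, and it is positive when $x_1=1$. For $x_1<1$ put $x'=(x_2,x_3,\dots)/(1-x_1)$. Substitution gives
$$I_\a(x)=\ph(x_1,1-e^{-\a x_1})+\ph(1-x_1,e^{-\a x_1})+(1-x_1)I_{\a(1-x_1)}(x').$$
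So $I_\a(x)=0$ forces $x_1=1-e^{-\a x_1}$. If $\a\leq1$ this means $x=0$. If $\a>1$ then $I_\a(0)>0$, so $x_1=\rho$, and $x'=0$ because $\a(1-\rho)<1$. The first assertion now follows by compactness.

For the second, note that a set of $j$ vertices sends at least $(d-\l_2)j(1-j/n)$ edges to its complement. Since $p(d-\l_2)\geq1+\a\eps$, there is $c>0$ for which this is at least $(1+c)j/p$ whenever $j\leq cn$. If the component of a vertex has size $j\leq cn$, then its exploration examines at least $(1+c)j/p$ edges to undiscovered vertices and finds only $j-1$ of them present. By the Chernoff bound this has probability $e^{-\Omega(j)}$. Hence, for a large constant $C$, \whp\ no component has size between $C\log n$ and $cn$. The first assertion, with $c$ in place of $\eps$, shows that \whp\ $L_2\leq cn$, and so $L_2=O(\log n)$.
\proofend

\end{document}
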